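# Learning from Stale Averages: Cycles and Collusion under Thompson Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do players who independently run Thompson sampling learn to play an equilibrium? We show that they need not in any of the three classes of games where classical learning rules succeed. Each of the following occurs with positive probability. In a dominance-solvable, supermodular $3\times3$ game, the equilibrium is played only finitely often. In an exact potential game with a unique coarse correlated equilibrium, the players collude forever: deviations recur, are punished, and give way to renewed cooperation. In every $2\times2$ zero-sum game without a saddle point, average payoffs fail to converge. The results hold for arbitrary Gaussian priors, survive perturbations of the payoffs, and remain true when any of the players use UCB instead.

**Keywords:** Thompson Sampling, Learning in Games, Algorithmic Collusion
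**JEL Codes:** C72, C73, D83, L13

## 1 Introduction

Consider a seller, Nora, who lets a bandit algorithm choose among a few prices. The algorithm records the average profit earned at each price. It usually posts the price with the best record, and occasionally tries one about which it is still uncertain. Her competitors do the same, and none of the algorithms knows that the others exist. We ask whether they eventually play an equilibrium.

One might expect so, at least when the game is easy to learn. Every price is tried infinitely often, and independent noise keeps the sellers from experimenting in lockstep. Yet the record of a price reflects what the competitors were doing when Nora last used it heavily. It can therefore be both precise and obsolete. If she abandons a price after $n$ trials, and her current price does better than its record, she does not try it again until a date exponential in $n$. Her eventual return to it moves her competitors, which makes other records obsolete.

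Xiong, Chen and Gao (2024) ask whether Thompson sampling is susceptible to algorithmic collusion. They prove convergence in two-player games with a unique pure equilibrium under an additional restriction on payoffs. Outside that restriction, the evidence they and others report is numerical and mixed. Their simulations of a prisoner's dilemma sometimes remain cooperative, whereas the pricing experiments of Bichler, Durmann and Oberlechner (2024) converge to equilibrium.

We prove that Thompson sampling can collude forever, and that none of the usual sufficient conditions for learning guarantees its convergence. Our first result concerns dominance-solvable and supermodular games. An algorithm may rediscover its oldest action before a better one, and this keeps strictly dominated actions in use.

Our central result concerns potential games, where no sequence of improvements can cycle. A disappointed player can nevertheless fall back on a worse action whose record is still good. We use this to construct a game in which the algorithms sustain an outcome that every player prefers to the unique equilibrium. Our third result gives a condition for persistent cycling with two players. It covers zero-sum games and also yields collusion in a duopoly.

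Section 2 presents the model and Section 3 the results. Sections 4 and 5 discuss their scope and the related literature, and Section 6 concludes. Proofs are collected in the appendix.

## 2 Model

### 2.1 Primitives

A finite game with mean payoffs $u_i$ is played at dates $t=1,2,\dots$. When the profile is $a_t$, player $i$ observes only her own payoff $u_i(a_t)+e_{i,t}$. The shocks $e_{i,t}$ are independent standard normal variables. We regard the action sets as disjoint, so that an action identifies its owner.

The *count* $n_t(a)$ of an action is a prior weight $\kappa$ plus the number of times it was played before date $t$. Its *valuation* is

$$
v_t(a)=\frac{\kappa v_0(a)+\text{total payoff observed from }a\text{ before }t}{n_t(a)}.
$$

### 2.2 Bandit Learners

Each player chooses an action with the highest *score*

$$
\theta_t(a)=v_t(a)+\frac{\xi_t(a)}{\sqrt{n_t(a)}}.
$$

We call her a **bandit learner** if she uses either of the following rules.

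- *Thompson sampling* (Agrawal and Goyal, 2017). Here $\kappa>0$, the prior means are arbitrary, and the $\xi_t(a)$ are independent centered normal variables with a fixed positive variance. Unit variance and $\kappa=1$ give the model of Xiong, Chen and Gao.
- *UCB* (Auer, Cesa-Bianchi and Fischer, 2002). Here $\kappa=0$. The player tries each action once and then uses $\xi_t(a)=\sqrt{c\log t}$, for a fixed $c>0$.

Rules and parameters may differ across players, and ties may be broken arbitrarily. Throughout, all players are bandit learners.

### 2.3 Switching and Rediscovery

Two kinds of transition drive the results. When all counts are large relative to $\log t$, choice is nearly greedy, and the valuation $\ell$ of an idle action serves as a reservation level. The current action has *surplus* $n(a)(v(a)-\ell)$, which changes by $r-\ell$ with each payoff $r$. The player *switches* when this surplus is exhausted. This takes time proportional to the age of the process.

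If every player earns more than her idle valuations, nobody switches. Play then rests until $\log t$ is comparable to the smallest count, and the action with that count is *rediscovered*. In our constructions all other counts are far larger at that date, so only one action is being explored.

## 3 Results

### 3.1 Dominance Solvability

Consider the symmetric two-player game in Table 1.

| own action \ opponent's action | $L$ | $M$ | $H$ |
|---|---|---|---|
| $L$ | −5 | 2 | −1 |
| $M$ | −1 | 5 | 1 |
| $H$ | 4 | 1 | −4 |

*Table 1. A dominance-solvable game.*

Action $M$ strictly dominates $L$, and it strictly dominates $H$ once $L$ is removed. Thus $(M,M)$ is the only rationalizable profile. The row differences $(4,3,2)$ and $(5,-4,-5)$ are strictly decreasing, so the game is supermodular after reversing one player's order.

**Theorem 1 (Survival of dominated actions).** *For every game in an open neighborhood of Table 1, the following hold jointly with positive probability:*

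1. *The equilibrium $(M,M)$ is played only finitely often.*
2. *The point masses on $(H,M)$ and $(M,H)$ are both limit points of the empirical distribution of play.*
3. *Each player uses the strictly dominated action $L$ with upper limiting frequency at least $1/2$.*

Suppose play rests at $(H,M)$, with all idle valuations near zero. Player 1 would gain from either $L$ or $M$. She rediscovers $L$, which has by far the smaller count. Her opponent now earns −1, exhausts his surplus, and switches to $H$. Player 1 then exhausts hers and switches to $M$. Play comes to rest at $(M,H)$ with the roles reversed. Each player reaches the equilibrium action only after the other has left it.

### 3.2 Collusion in a Potential Game

There are four players, each with actions $\{0,1\}$. Write $k=a_1+a_2$. Players 1 and 2 are symmetric, and Table 2 lists their payoffs by the pair (own action, the other's action).

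| | $a_3a_4=00$ | $10$ | $11$ | $01$ |
|---|---|---|---|---|
| $u_1,u_2$ at $(0,0)$ | 0 | −3 | −13 | 1 |
| $u_1,u_2$ at $(1,0)$ | 1 | 1 | −1 | −1 |
| $u_1,u_2$ at $(0,1)$ | −22 | 43 | 0 | 0 |
| $u_1,u_2$ at $(1,1)$ | −1 | 61 | 15 | 28 |
| $u_3$ at $k=0$ | 0 | −1 | −1 | 1 |
| $u_3$ at $k=1$ | −1 | 1 | 13 | 1 |
| $u_3$ at $k=2$ | −1 | −2 | −2 | −1 |
| $u_4$ at $k=0$ | 0 | 7 | 1 | −5 |
| $u_4$ at $k=1$ | 0 | −1 | 1 | −8 |
| $u_4$ at $k=2$ | −1 | −1 | −2 | −2 |
| $\Phi$ at $k=0$ | 0 | −1 | −7 | −5 |
| $\Phi$ at $k=1$ | 1 | 3 | 5 | −7 |
| $\Phi$ at $k=2$ | 22 | 21 | 20 | 21 |

*Table 2. A game with exact potential $\Phi$.*

Every unilateral deviation changes the deviator's payoff and $\Phi$ by the same amount. The profile $a^*=(1,1,0,0)$ is a strict equilibrium and pays everyone −1. The *collusive profile* $z=(0,0,0,0)$ pays everyone 0, but players 1 and 2 each gain by deviating from it.

**Theorem 2 (Persistent collusion).** *In every game in an open neighborhood of Table 2, $a^*$ is the unique coarse correlated equilibrium. Yet for every $\zeta>0$, the following hold jointly with positive probability:*

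1. *The equilibrium $a^*$ is played only finitely often.*
2. *The lower limiting frequency of $z$ is at least $1-\zeta$, and each player's lower limiting average payoff is at least $u_i(z)-\zeta$.*
3. *Players 1 and 2 take turns deviating from $z$, infinitely often, and play returns to $z$ after each episode.*

Suppose player 1 rediscovers her deviation. Player 2 stays at 0, and $(a_1,a_3,a_4)$ passes through

$$
100\to110\to111\to011\to001\to000. \tag{1}
$$

Players 3 and 4 respond in turn, and the deviation stops paying. Player 1 then falls back on action 0. This lowers her payoff from −1 to −13, but the long record of cooperation conceals the loss. It is the only step of (1) that lowers the potential. Her return makes the responses unprofitable, and they are withdrawn.

The episode leaves her deviation with a poor and precise record. She does not try it again until after player 2 has gone through the same experience. Play thus displays deviation, punishment and forgiveness, although nobody observes another player's action or values future payoffs.

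### 3.3 Expanding Cycles

With two players, switching alone can prevent convergence. Consider a $2\times2$ subgame with profiles $z^0,\dots,z^3$, indexed modulo 4. Suppose $z^{k+1}$ arises from $z^k$ through a switch by one player, the *mover*, and that movers alternate.

**Definition 1.** These profiles form an *expanding cycle* with levels $(\ell_1,\ell_2)$ if:

- at $z^k$, the mover earns her level minus $L_k>0$, and the other player earns his level plus $G_k>0$;
- $G_0G_1G_2G_3>L_0L_1L_2L_3$;
- every action outside the subgame always has mean payoff below its owner's level.

**Theorem 3 (Expanding cycles).** *Suppose a two-player game has an expanding cycle. For every $\zeta>0$, the following hold jointly with positive probability:*

1. *Actions outside the subgame are played $O(\log t)$ times up to date $t$.*
2. *The empirical distribution of play does not converge.*
3. *Each player's lower limiting average payoff is within $\zeta$ of her level.*

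**Corollary 1 (Zero-sum games).** *In every $2\times2$ zero-sum game without a pure saddle point, with positive probability, player 1's average payoff has lower limit strictly below the value and upper limit strictly above it. In matching pennies, these limits can be arbitrarily close to $-1$ and $1$.*

**Corollary 2 (Two-player collusion).** *In every game sufficiently close to*

$$
\begin{pmatrix}(9,-4)&(-1,1)&(-6,-1)\\(-1,1)&(9,-4)&(-6,-1)\\(-2,-6)&(-2,-6)&(-5,-5)\end{pmatrix},
$$

*the bottom-right profile is the unique correlated equilibrium. With positive probability, both players' mean payoffs strictly exceed their equilibrium payoffs at all but $O(\log t)$ of the first $t$ dates.*

## 4 Discussion

### 4.1 Probabilities and Time Scales

Each proof identifies states that are reached with positive probability and from which the stated behavior continues forever with probability arbitrarily close to one. We do not estimate the probability of reaching them from a given prior, and it may be very small. The theorems therefore rule out almost-sure guarantees, but do not say that collusion is typical.

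Resting periods are exponentially long in the smallest count. A simulation that appears to have converged to a non-equilibrium profile may simply be waiting for a rediscovery.

### 4.2 Safeguards

Independent randomization and the use of different algorithms are natural safeguards against synchronized experimentation. Neither excludes the collusion in Theorem 2 or Corollary 2. Requiring vanishing regret against arbitrary opponents does exclude it in Theorem 2, because the coarse correlated equilibrium is unique.

## 5 Related Literature

The closest work is Xiong, Chen and Gao (2024), whose model we use. Table 1 has no ties and a unique pure equilibrium, as they require. Theorem 1 shows that their further payoff restriction cannot be replaced by dominance solvability or supermodularity. Corollary 1 proves a form of the non-convergence that their experiments suggest for games with mixed equilibria. O'Donoghue, Lattimore and Osband (2021) and Abe, Ariu and Wang (2026) study a different use of Thompson sampling, in which the learner estimates the payoff matrix.

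Fictitious play converges in zero-sum games (Robinson, 1951), potential games (Monderer and Shapley, 1996), and supermodular games with a unique equilibrium (Milgrom and Roberts, 1990). With bandit feedback, Héliou, Cohen and Mertikopoulos (2017) prove convergence of exponential weights in potential games. Bichler, Durmann and Oberlechner (2024) and Nisan and Zerah (2026) show that broad classes of learners eliminate iteratively dominated actions. Those classes compare actions over the same dates, whereas sample averages compare them over different dates.

Following the simulations of Calvano et al. (2020), several papers explain collusion among simple learners by synchronization. Hansen, Misra and Pai (2021) and Douglas, Provost and Sundararajan (2026) study correlated experimentation by bandit algorithms. Banchio and Mantegazza (2022) study the coupling of Q-learners with constant learning rates. Shafiei, Sturtevant and Schaeffer (2009) observed that synchronized UCB players can miss the equilibrium of a zero-sum game. In our constructions, players change their behavior in sequence and independent noise is always present.

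Several ingredients have precedents. Idle assessments act as reservation levels in Sarin and Vahid (1999), and cumulative surplus governs choice in Gilboa and Schmeidler (1996). Geometrically lengthening phases go back to Shapley (1964). Adding an outside action to a cycle to obtain a unique correlated equilibrium follows Viossat (2008). Combining attainability with trapping is standard (Benaïm, 1999). Jehiel and Satpathy (2026) carry out that argument for visit-count averages in the coordinates of counts and total payoffs, which we also use, and obtain cycling for a single agent who pools alternatives into categories.

## 6 Conclusion

Thompson sampling and UCB treat a long record as a reliable one. In a game, that record describes opponents who have since changed their behavior. This can prevent convergence in zero-sum, dominance-solvable and potential games, and it can sustain collusion indefinitely. Our examples do not settle two-player potential games, games in which every player has a dominant action, or price competition with linear or logit demand.

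# Appendix

**Proof guide.** Appendix A reduces the analysis to deterministic statements on an event of positive probability. Appendices B and C prove Theorems 1 and 2. Appendix D proves Theorem 3 and its corollaries.

## A The learning process

### A.1 Attainability and regular paths

**Lemma A.1 (Attainability).** *Prescribe at least two plays for each action, with total $T_0-1$ for each player. Prescribe also a nonempty open interval for each valuation. With positive probability, the numbers of plays and the valuations at date $T_0$ are as prescribed.*

*Proof.* We may take the intervals to be bounded. Given the past and the current profile, the updated valuations of the chosen actions are independent and have full support. We can therefore place them in any open intervals with positive probability.

A Thompson sampler chooses every action with positive probability after every history. Prescribe her sequence of actions, and require each valuation to enter its target interval at its last play.

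For a UCB player with actions $a^1,\dots,a^q$, take $V$ large. Require the valuation of $a^j$ to be within 1 of $(q+1-j)V$ after each play but its last, and in its target interval after the last. The bonuses are at most $\sqrt{c\log T_0}$. After the initial pass she therefore completes the plays of $a^1$, then those of $a^2$, and so on.

These requirements concern finitely many dates, and at each date they have positive conditional probability. ∎

For $t\ge T_0$, define the *noise-free valuations* $w_t$ by setting $w_{T_0}=v_{T_0}$ and updating with mean payoffs in place of observed ones. If $B$ bounds all $|u_i|$ and $|w_{T_0}|$, then $|w_t|\le B$ forever. Call a path *regular* if, for every action $a$ and every $t\ge T_0$:

- **(G1)** $|v_t(a)-w_t(a)|\le n_t(a)^{-1/3}$;
- **(G2)** $|\xi_t(a)|\le K\sqrt{\log t}$;
- **(G3)** $\xi_s(a)\ge K^{-1}\sqrt{\log t}$ for some $s\in[t,t+\sqrt t]$.

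**Lemma A.2.** *There is a $K$, depending only on the learners, such that the probability of a regular path, conditional on the history before $T_0$, tends to one uniformly as $\min_an_{T_0}(a)\to\infty$.*

*Proof.* Generate the shocks from $T_0$ on using an independent sequence for each action. If (G1) fails for $a$, then for some $j$ the sum of its first $j$ shocks exceeds $(n_{T_0}(a)+j)^{2/3}$ in absolute value. This has probability at most

$$
\sum_{j\ge1}2\exp\{-(n_{T_0}(a)+j)^{1/3}/2\}.
$$

For UCB, (G2) and (G3) hold when $K\ge\max(\sqrt c,1/\sqrt c)$. For Thompson sampling with variance $\nu^2$, take $K\ge2\max(\nu,1/\nu)$. Then (G2) fails at date $t$ with probability at most $2t^{-2}$. For large $t$, each draw exceeds $K^{-1}\sqrt{\log t}$ with probability at least $t^{-1/4}$. Hence (G3) fails at $t$ with probability at most $\exp(-t^{1/4})$. Summing over $t\ge T_0$ and over actions proves the claim. ∎

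From now on we work on a regular path. A player is *$\delta$-greedy* on an interval of dates if she always chooses an action whose $w$ is within $\delta$ of her highest, and one play changes $w$ by at most $\delta$. By (G1) and (G2), if all her counts are at least $n$, she is $\delta$-greedy up to date $t$ with

$$
\delta=2n^{-1/3}+2K\sqrt{(\log t)/n}+2B/n. \tag{A.1}
$$

Below, "valuation" means $w$, and an action "yields" its mean payoff.

### A.2 Switching

**Lemma A.3 (Switching).** *Suppose a player is $\delta$-greedy on an interval starting at $s$, with $\delta\le\gamma/4$. Let $w_s(b)=\ell$. Suppose that on this interval $b$ yields at least $\ell$, and her other actions yield at most $\ell-\gamma$. Then, on this interval, each of her actions $a\ne b$ satisfies:*

1. *$w(a)\ge\min\{w_s(a),\ell-2\delta\}$;*
2. *$a$ is played at most $(2/\gamma)\,n_s(a)\,(w_s(a)-\ell+2\delta)^+$ times;*
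3. *from the first date $\sigma$ at which $b$ is played, $w(a)\le\ell+\delta$, and $a$ is played at most $6\delta n_\sigma(a)/\gamma$ more times.*

*Proof.* We have $w(b)\ge\ell$ throughout. Thus $a$ is played only when $w(a)\ge\ell-\delta$, which leaves $w(a)\ge\ell-2\delta$. This gives (1). Each play of $a$ lowers $n(a)(w(a)-\ell+2\delta)$ by at least $\gamma/2$ and leaves it nonnegative, which gives (2).

At $\sigma$ we still have $w(b)=\ell$, so $w(a)\le\ell+\delta$. Averaging with payoffs below $\ell$ preserves this bound. The preceding count, started at $\sigma$, gives (3). ∎

### A.3 Rediscovery

Fix $\gamma>0$, a profile $z$, and an action $d\ne z_i$ of some player $i$. A date $T\ge T_0$ is *ready for $(z,d)$, with size $m=n_T(d)$*, if:

- **(R1)** every action other than $d$ has count at least $m^3$, and $(\log T)^2\le m$;
- **(R2)** $w_T(a)+\gamma\le\min\{w_T(z_j),u_j(z)\}$ for every player $j$ and each of her actions $a\ne z_j$;
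- **(R3)** $u_i(d,z_{-i})\ge u_i(z)+\gamma$.

**Lemma A.4 (Rediscovery).** *There are $c,C>0$, depending only on $B,\gamma,K$, with the following property. If $T$ is ready and $m$ is large, there is a date $\tau$ with $cm\le\log\tau\le Cm$ such that:*

1. *on $[T,\tau)$, only $z$ and $(d,z_{-i})$ are played, the latter at most $m^3$ times and never before $e^{cm}$;*
2. *$w_\tau(z_j)=u_j(z)+O(1/m)$ for all $j$, and $w_\tau(d)=u_i(d,z_{-i})+O(1/m)$;*
3. *at $\tau$, the actions in $z$ have counts $\tau+O(\tau/m)$, and all other actions have counts $O(\tau/m)$;*
4. *all players are $\delta$-greedy on $[\tau,10\tau]$, where $\delta$ is a constant multiple of $1/m$.*

*Proof.* Choose $c$ with $K\sqrt c=\gamma/4$. Choose $C\ge c+1$ so that

$$
K^{-1}\sqrt{(C-1)\gamma/(4B)}\ge2B+1.
$$

Let $\tau$ be the first date at which $n(d)\ge m^3$. Up to date $10e^{Cm}$, every action with count at least $m^3$ has a score within $O(1/m)$ of its valuation.

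*No other action is tried.* As long as only $z$ has been played, $w(z_j)\ge\min\{w_T(z_j),u_j(z)\}$. Up to date $e^{cm}$, the score of $d$ is then at most $w_T(d)+m^{-1/3}+\gamma/4$. By (R2) and induction, only $z$ is played up to $e^{cm}$.

For $e^{cm}\le t\le\min\{\tau,e^{Cm}\}$, as long as only the two stated profiles have been played,

$$
w_t(z_j)=u_j(z)+O\big((T+m^3)/t\big)=u_j(z)+O(1/m),
$$

because $T\le e^{\sqrt m}$. By (R2), no third profile is played at $t$.

*The action $d$ is adopted.* Let $t_1=\lceil e^{(C-1)m}\rceil$ and suppose $\tau>3t_1$. Consider a date $s\in[t_1,3t_1]$ with $\xi_s(d)\ge K^{-1}\sqrt{\log t_1}$. If $n_s(d)\ge4Bm/\gamma$, then

$$
w_s(d)\ge u_i(d,z_{-i})-2Bm/n_s(d)\ge u_i(z)+\gamma/2.
$$

Otherwise $\xi_s(d)/\sqrt{n_s(d)}\ge2B+1$. In both cases $d$ has the highest score and is played. By (G3) there are at least $\sqrt{t_1}/2>m^3$ such dates, a contradiction. Thus $\tau\le3t_1\le e^{Cm}$.

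Claims (1)–(3) follow, since the initial record of $d$ has weight at most $m^{-2}$ at $\tau$. Claim (4) follows from (A.1). ∎

**Lemma A.5 (Renewal).** *In Lemma A.4, suppose that at some $T'\in[\tau,10\tau]$ an action $d'$ has count $m'\in[m^3,C'T]$, and all other actions have counts at least $c'\tau$. If $m$ is large, given $c',C'>0$, then (R1) holds at $T'$ for $d'$.*

*Proof.* We have $(\log T')^2\le(Cm+3)^2\le m^3\le m'$. Also $(m')^3\le C'^3e^{3\sqrt m}\le c'e^{cm}\le c'\tau$. ∎

**Conventions for Appendices B and C.** Payoffs differ from the displayed ones by at most a small $\eta$. We write $X\approx xY$ for $X=(x+O(\eta))Y$, with an absolute implied constant. We fix $\eta$ first, then any other parameter, and finally the initial size $m_0$. Constants in $O(\delta)$ may depend on the learners and on the parameters fixed before $m_0$. They do not depend on $m$, so these terms are negligible when $m_0$ is large.

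Condition (R1) can be met at $T_0$ by giving $d$ about $m_0$ plays and every other action of order $m_0^4$ plays. By Lemmas A.1 and A.2, it therefore suffices to analyze regular paths that start from (R1), with valuations in open intervals of our choosing.

## B Proof of Theorem 1

Subscripts indicate the owner of an action. Suppose that at date $T$, (R1) holds for $d=L_1$, and

$$
\begin{gathered}
\ell_1:=w(M_1)\in[-\eta,\eta],\qquad \ell_2:=w(H_2)\in[-\eta,\eta],\\
w(L_1),\,w(L_2)\le\tfrac14,\qquad w(H_1),\,w(M_2)\ge\tfrac12.
\end{gathered}\tag{B.1}
$$

Then $T$ is ready for $z=(H,M)$ and $d=L_1$, with $\gamma=1/4$. At the date $\tau$ of Lemma A.4, $w(L_1)\approx2$. Both $H_1$ and $M_2$ have valuation $\approx1$ and count $\approx\tau$. The other valuations are unchanged.

*Step 1: player 2 leaves $M$.* Let $\sigma_2$ be the first date from $\tau$ on at which player 1 does not play $L$. Before then, Lemma A.3 applies to player 2 with $b=H_2$. In particular, $L_2$ is played only $O(T)=O(\delta\tau)$ times.

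None of these plays occurs in the first $\tau/2$ dates, during which $w(M_2)\ge1/3-O(\eta)$. Hence $w(L_1)\approx2$ until the first date $\sigma_1$ at which player 2 plays $H$, and so $\sigma_1<\sigma_2$. Action $M_2$ yields $\approx-1$, and its valuation at $\sigma_1$ is $\ell_2+O(\delta)$. Thus $\sigma_1-\tau\approx\tau$.

*Step 2: $L$ loses its lead.* By Lemma A.3, the profile is $(L,H)$ at all but $O(\delta\tau)$ dates of $[\sigma_1,\sigma_2)$. After $y\tau$ dates of this interval, $w(L_1)\approx(2-y)/(1+y)$. Player 1 leaves $L$ when this is within $O(\delta)$ of $w(H_1)\approx1$. Hence $\sigma_2-\sigma_1\approx\tau/2$.

At $\sigma_2$, action $H_2$ has count $\approx\tau/2$ and valuation $\approx4$. Moreover, $w(M_2)=\ell_2+O(\delta)$ and $w(L_2)\le\ell_2+\delta$.

*Step 3: player 1 reaches $M$.* Put $T'=\sigma_2+3\tau<10\tau$. While player 2 plays $H$, Lemma A.3 applies to player 1 with $b=M_1$. The valuations of $H_1$ and $L_1$ therefore stay at least $\ell_1-2\delta$. Their totals $n\,w$ at $\sigma_2$ are $\approx\tau$ and $\approx3\tau/2$, and they yield $\approx-4$ and $\approx-1$. They are thus played at most $\approx\tau/4$ and $\approx3\tau/2$ times, respectively.

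The quantity $n(H_2)(w(H_2)-1)$ starts at $\approx3\tau/2$. It loses $\approx5$ at each play of $H_1$, and at most $\eta$ at any other date. It therefore remains positive up to $T'$, so player 2 does keep playing $H$.

It follows that $M_1$ is played at least $\tau$ times. At $T'$ we have $w(M_1)\approx1$ and $w(H_2)\ge1$. By Lemma A.3, both $w(H_1)$ and $w(L_1)$ equal $\ell_1+O(\delta)$.

*Step 4: iteration.* At $T'$, action $L_2$ has count between $m^3$ and $O(T)$, and every other count is at least $\tau/2$. By Lemma A.5, (R1) holds for $L_2$. The valuations again have the form (B.1), with the players interchanged and each level changed by $O(1/m)$.

Successive sizes satisfy $m_{k+1}\ge m_k^3$, so the total change in the levels is $O(1/m_0)$. Start with levels in $(-\eta/2,\eta/2)$ and take $m_0$ large. The construction then repeats forever.

The profile $(M,M)$ occurs neither in the resting period nor in Steps 1–3, which proves (1). At the successive dates $\tau$, the empirical distribution is within $O(1/m)$ of the point masses on $(H,M)$ and $(M,H)$ alternately, which proves (2). At $\sigma_2$, the frequency of $L_1$ is $\approx3/5$. Since the roles alternate, this proves (3). ∎

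## C Proof of Theorem 2

### C.1 Uniqueness of equilibrium

Let $g(a)=\sum_i[u_i(a_i^*,a_{-i})-u_i(a)]$. In the column order of Table 2, its values are

$$
(2,9,32,1)\ \text{ at }k=0,\qquad(21,16,1,36)\ \text{ at }k=1,\qquad(0,1,2,1)\ \text{ at }k=2.
$$

Thus $g>0$ except at $a^*$, where it vanishes. This remains true in nearby games, in which $a^*$ is still a strict equilibrium. Every coarse correlated equilibrium has $\mathbb E g\le0$, so it is the point mass on $a^*$.

### C.2 One episode

Measure each player's payoffs and valuations relative to $u_j(z)$, so that $u_j(z)=0$ exactly. Fix $\varepsilon\in(0,\eta]$, and write $w_j,n_j$ for player $j$'s valuations and counts. Suppose that at date $T$, (R1) holds for action 1 of player 1, and

$$
\begin{gathered}
\ell_j:=w_j(1)\text{ is within }\eta\varepsilon\text{ of }-\varepsilon\quad(j=3,4),\\
w_j(1)\le-340\varepsilon\quad(j=1,2),\qquad w_j(0)\ge w_j(1)+\varepsilon/4\quad(\text{all }j).
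\end{gathered}\tag{C.1}
$$

Then $T$ is ready, with $\gamma=\varepsilon/4$. At the date $\tau$ of Lemma A.4, $w_1(1)\approx1$ and $w_j(0)=O(\delta)$ for every $j$.

For $j=1,3,4$, put $Y_j=n_j(1)w_j(1)/(\varepsilon\tau)$. These quantities start at $O(\delta)$, and a payoff $r$ from action 1 adds $r/(\varepsilon\tau)$. During the $40\varepsilon\tau$ dates following $\tau$, every $w_j(0)$ is $O(\varepsilon)$ and every $n_j(1)$ is at most $41\varepsilon\tau$. On these dates, therefore,

$$
Y_j\ge-O(\varepsilon)\text{ when }j\text{ plays }1,\qquad Y_j\le O(\varepsilon)\text{ when }j\text{ plays }0. \tag{C.2}
$$

We show that play passes through five phases. The table gives their lengths and the state at the end of each, up to $O(\eta)$.

| Phase | $a_1a_3a_4$ | Length$/(\varepsilon\tau)$ | $Y_1$ | $Y_3$ | $Y_4$ | $w_1(0)/\varepsilon$ | $w_2(0)/\varepsilon$ |
|---|---|---|---|---|---|---|---|
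| 1 | 100 | 1 | 1 | 0 | 0 | 0 | −22 |
| 2 | 110 | 1 | 2 | 1 | 0 | 0 | 21 |
| 3 | 111 | 2 | 0 | 27 | 2 | 0 | 21 |
| 4 | 011 | 27 | 0 | 0 | 29 | −351 | −330 |
| 5 | 001 | 5.8 | 0 | 0 | 0 | −345.2 | −324.2 |

We argue up to the first date at which player 2 plays 1 or $40\varepsilon\tau$ dates have elapsed. The estimates show that neither happens before Phase 5 ends. Indeed, the lengths sum to $\approx36.8\varepsilon\tau$, and $w_2(0)\ge-331\varepsilon$ throughout, whereas $w_2(1)\le-340\varepsilon$.

*Phase 1 ends when player 3 first plays 1.* Player 1 stays at 1 because $w_1(1)\approx1$. Player 4 stays at 0 because $w_4(0)=O(\eta\varepsilon)$ while $\ell_4\approx-\varepsilon$. Player 3 earns $\approx-1$, so $w_3(0)$ reaches $\ell_3+O(\delta)$ after $\approx\varepsilon\tau$ dates.

*Phase 2 ends when player 4 first plays 1.* Player 1 still earns $\approx1$ and stays at 1. By Lemma A.3, player 3 plays 1 at all but $O(\delta\tau)$ dates, and $w_3(0)=\ell_3+O(\delta)$. Player 4 earns $\approx-1$ at these dates, so $w_4(0)$ reaches $\ell_4+O(\delta)$ after $\approx\varepsilon\tau$ of them. By then $w_3(1)\approx1$.

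*Phase 3 ends when player 1 first plays 0.* Player 3 earns at least $1-O(\eta)$ and stays at 1. By Lemma A.3, player 4 plays 1 at all but $O(\delta\tau)$ dates, and $w_4(0)=\ell_4+O(\delta)$. Player 1 earns $\approx-1$ at these dates. By (C.2), the phase ends when $Y_1=O(\varepsilon)$, after $\approx2\varepsilon\tau$ dates.

*Phase 4 ends when player 3 first plays 0.* Player 4 has $w_4(1)\approx1$ and earns $\approx1$ whatever player 1 does, so she stays at 1. Each play of action 1 by player 1 yields $\approx-1$. By (C.2), there are only $O(\varepsilon^2\tau)$ such plays. At all other dates player 3 earns $\approx-1$, so $Y_3$ is exhausted after $\approx27\varepsilon\tau$ dates.

Player 1's two valuations differ by at most $2\delta$ at the start of this phase, since she has just switched. Each falls when its action is played, and that happens only when it is at most $\delta$ below the other. They therefore remain within $2\delta$ of each other, and both end at $\approx-351\varepsilon$.

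*Phase 5 ends when player 4 first plays 0.* At its start, players 1 and 3 each have two valuations within $2\delta$ of each other. We must show that they do not keep alternating. Let $y_{pq}$ count the dates so far in this phase with $(a_1,a_3)=(p,q)$.

Player 1 earns $\approx-1$ from action 1 at both 111 and 101. By (C.2), $n_1(1)$ remains $\approx4\varepsilon\tau$. Each play of that action thus lowers $w_1(1)$ by at least $1/(10\varepsilon\tau)$. A date with profile 011 lowers $w_1(0)$ by at most $15/\tau$, and a date with profile 001 raises it. She plays 1 only when $w_1(1)\ge w_1(0)-\delta$. Hence

$$
y_{11}+y_{10}\le150\,\varepsilon\,y_{01}+O(\delta\tau). \tag{C.3}
$$

Player 3 earns $\approx1$ from action 0 at both 001 and 101. Thus $w_3(0)$ never falls below its value $\ell$ at the start of the phase. The surplus $n_3(1)(w_3(1)-\ell)$ starts at $O(\delta\tau)$. It gains at most 14 at profile 111 and loses at least $1/2$ at profile 011. It is at least $-O(\delta\tau)$ whenever she plays 1. Hence

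$$
y_{01}\le28\,y_{11}+O(\delta\tau). \tag{C.4}
$$

Each inequality holds whenever its left side increases, and so holds throughout the phase. For $\eta\le1/8400$, they imply that $y_{11}$, $y_{10}$ and $y_{01}$ are all $O(\delta\tau)$.

At every other date the profile is 001, and player 4 earns $\approx-5$. By (C.2), the phase lasts $\approx(29/5)\varepsilon\tau$ dates. At its end,

$$
w_1(1)\approx-351\varepsilon,\qquad w_3(1)=\ell_3+O(\delta),\qquad w_3(0)\approx4.8\varepsilon,
$$

and both of player 4's valuations equal $\ell_4+O(\delta)$.

*Return to $z$.* Continue to $T'=2\tau$. While players 1, 2 and 3 play 0, Lemma A.3 applies to player 4 with $b=0$. She therefore plays 1 only $O(\delta\tau)$ more times, and $w_4(1)=\ell_4+O(\delta)$.

Up to $O(\delta)$, each $w_j(0)$ now moves monotonically toward zero. For $j\le3$, both its starting value and zero exceed $w_j(1)$ by at least $\varepsilon/2$. These players therefore do stay at 0. At $T'$ we have $w_4(0)\approx-\varepsilon/2$, so player 4 also has a margin of at least $\varepsilon/4$.

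### C.3 Iteration

At $T'$, the count of player 2's action 1 is unchanged, and all other counts are at least $\varepsilon\tau$. By Lemma A.5, (R1) holds for that action. Conditions (C.1) hold again, except that $\ell_3$ and $\ell_4$ have changed by $O(1/m)$.

Start with these levels within $\eta\varepsilon/2$ of $-\varepsilon$. As in Appendix B, the changes sum to $O(1/m_0)$. For large $m_0$, the episode thus repeats forever, with players 1 and 2 alternating. This proves (3). From $T_0$ on, these two players never choose 1 together, which proves (1).

For $t\in[e^{cm},\tau]$, at most $T+m^3=o(t)$ of the dates before $t$ have a profile other than $z$. From $\tau$ until the corresponding date $e^{cm'}$ of the next episode, their number is at most $40\varepsilon\tau$. The lower limiting frequency of $z$ is therefore at least $1-40\varepsilon$. Mean payoffs are bounded and the shocks average to zero, so taking $\varepsilon$ small proves (2). ∎

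## D Expanding cycles

### D.1 Proof of Theorem 3

In this proof, implied constants may depend on the game. Fix a small $\eta<\zeta$. By Lemmas A.1 and A.2, we may consider a regular path from a large date $T_0$ at which:

- each subgame action has count at least $T_0/3$;
- the mover at $z^0$ has valuation near her level plus one for her action in $z^0$;
- the other three subgame valuations are within $1/T_0$ of their owners' levels;
- each outside action has count about $\sqrt{T_0}$ and valuation near its owner's level minus one.

Put $\sigma_0=T_0$. Phase $k$ runs from $\sigma_k$ until the first date $\sigma_{k+1}$ at which its mover plays her other subgame action. Let $S_k$ be the surplus, at $\sigma_k$, of her action in $z^k$ over the valuation of that other action.

We prove by induction that the smaller subgame valuation of each player stays within $\eta$ of her level, and that

$$
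\sigma_{k+1}-\sigma_k=(1+O(\eta))\frac{S_k}{L_k},\qquad S_{k+1}=(1+O(\eta))\frac{G_k}{L_k}S_k. \tag{D.1}
$$

*Counts.* Suppose (D.1) holds before phase $k$. Consecutive surpluses have bounded ratios. For small $\eta$, the product condition gives $S_{j+4}\ge\rho S_j$ with a fixed $\rho>1$. Since $S_0$ is of order $T_0$, we obtain $\sigma_k=O(S_k)$.

Every subgame action was played throughout one of the last four phases, apart from the exceptional dates counted below, or still has an initial count of the required order. Its count is thus at least a constant multiple of $S_k$. For the next $O(S_k)$ dates, (A.1) shows that choice among subgame actions is $\delta_k$-greedy, with $\delta_k=O(S_k^{-1/3})$.

*Outside actions.* Their valuations stay a fixed distance below the levels. By (G1) and (G2), such an action is played at date $t$ only if its count is $O(\log t)$. There are therefore $O(\log t)$ such dates between $T_0$ and $t$. Discard them, and compute the subgame valuations from the remaining dates. This changes each valuation by $O((\log S_k)/S_k)$, which we absorb into $\delta_k$.

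*The phase.* At $\sigma_k$, the non-mover's two valuations differ by $O(\delta_k)$. This holds by construction if $k=0$, and otherwise because he has just switched. The mover's action is constant during the phase. By Lemma A.3, the profile is $z^k$ at all but $O(\delta_kS_k)$ dates, and the valuation of the non-mover's abandoned action changes by $O(\delta_k)$.

At each play of $z^k$, the mover's surplus falls by $L_k+O(\eta)$ and the non-mover's rises by $G_k+O(\eta)$. The phase ends when the mover's two valuations are within $O(\delta_k)$ of each other. This gives (D.1) for large $T_0$.

Each player's smaller valuation changes by $O(\delta_k)$ in the phase. Geometric growth gives $\sum_k\delta_k=O(T_0^{-1/3})$, which closes the induction.

Claim (1) was established along the way. Each phase has length of order $\sigma_k$ and consists almost entirely of one profile, which changes from phase to phase. This gives (2). Finally, a player's average payoff is the count-weighted average of her subgame valuations, up to $o(1)$. Both valuations are always at least $\ell_i-\eta$, and both are at most $\ell_i+\eta+o(1)$ when her phase as mover ends. This gives (3). ∎

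### D.2 Proof of Corollary 1

Relabel the actions so that player 1's payoff matrix $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ has $\max(b,c)<\min(a,d)$. The value $V$ lies strictly between these two numbers, and

$$
(a-x)(d-x)-(x-b)(x-c)=(a+d-b-c)(V-x).
$$

Choose $\max(b,c)<\lambda<V<\lambda'<\min(a,d)$, and set $(\ell_1,\ell_2)=(\lambda,-\lambda')$. For the better-reply cycle, the ratio of the product of gains to the product of losses is

$$
\frac{(a-\lambda)(d-\lambda)}{(\lambda-b)(\lambda-c)}\cdot\frac{(\lambda'-b)(\lambda'-c)}{(a-\lambda')(d-\lambda')}>1.
$$

By Theorem 3 and the zero-sum property, player 1's average payoff has lower limit within $\zeta$ of $\lambda$ and upper limit within $\zeta$ of $\lambda'$, with positive probability. Take $\zeta$ small. In matching pennies, $\lambda$ and $\lambda'$ can be chosen arbitrarily close to $-1$ and $1$. ∎

### D.3 Proof of Corollary 2

With levels $(0,0)$, the upper-left subgame is an expanding cycle. The products of gains and losses are 81 and 16, and each third action always pays a negative amount. Every payoff in the subgame exceeds −5, so Theorem 3 gives the claim about play.

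For uniqueness, consider three deviations:

- the row player interchanges her first two actions, with weight $1/4$;
- she moves to her third action, with weight $1/50$;
- the column player moves to his third action, with weight 1.

The weighted sum of the gains is $0.28$ on the diagonal of the subgame and $0.48$ off it. It is $0.02$ when only the column player uses his third action, and 1 when only the row player uses hers. It vanishes at the bottom-right profile, which is a strict equilibrium.

In a correlated equilibrium this sum has nonpositive expectation, so all mass is on that profile. All the strict inequalities used persist in nearby games. ∎
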